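\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-a}{Theorem A}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of local decay]{A short proof of local decay for the Schr\"odinger--Korteweg--de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linares and Mendez proved that finite energy solutions of the Schr\"odinger--Korteweg--de Vries system with negative coupling constants decay along a sequence of times in the region $|x|\lesssim t^p$, $p<2/3$. We give a short proof that uses no virial functionals or time-dependent weights. We average the long wave equation in time and apply one elementary inequality to the averaged flux. The same estimate handles moving regions and first derivatives, and gives a polynomial rate for the time averages.
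\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the initial value problem (IVP) for the Schr\"odinger--Korteweg--de Vries system
\begin{equation}\label{skdv}
\begin{cases}
i\partial_t u+\partial_x^2u=\alpha uv+\beta u|u|^2, & x\in\R,\ t>0,\\
\partial_t v+\partial_x^3v+v\partial_xv=\gamma\,\partial_x(|u|^2),\\
u(0,x)=u_0(x),\quad v(0,x)=v_0(x),
\end{cases}
\end{equation}
with $\alpha,\beta,\gamma\in\R$. The complex unknown $u$ is the envelope of a short wave, and the real unknown $v$ is a long wave. Interactions of this kind occur for capillary-gravity waves \cite{KSK} and in plasmas \cite{NHMI}.

The flow preserves the mass, the energy and the momentum,
\begin{equation*}
\begin{split}
I_1&=\int_\R|u|^2\dd x,\\
I_2&=\int_\R\Big\{\gamma|\partial_xu|^2+\frac\alpha2(\partial_xv)^2+\alpha\gamma v|u|^2-\frac\alpha6v^3+\frac{\beta\gamma}2|u|^4\Big\}\dd x,\\
I_3&=\int_\R\big\{\alpha v^2-2\gamma\Ima(\overline u\,\partial_xu)\big\}\dd x.
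\end{split}
\end{equation*}

The Cauchy theory was developed by M.~Tsutsumi \cite{T}, by Bekiranov, Ogawa and Ponce \cite{BOP}, and by Corcho and Linares \cite{CL}; see \cite{CLS} for recent results. The solutions studied here are the ones constructed in \cite{CL}. The following statement is the only result on \eqref{skdv} that we use without proof.

\begin{theorem-a}[\cite{CL}]
Assume $\alpha\gamma>0$ and $\beta\in\R$. For data $(u_0,v_0)\in H^1(\R)\times H^1(\R)$, the solution of the IVP \eqref{skdv} is global, $u,v\in C([0,\infty);H^1(\R))$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\big(\|u(t)\|_{H^1}+\|v(t)\|_{H^1}\big)\le M,
\end{equation}
where $M<\infty$ depends only on $\alpha,\beta,\gamma$ and the $H^1$ norms of the data.
\end{theorem-a}

For $\alpha,\gamma<0$ the system can have solitary waves (see \cite{AA,DFO}). It is therefore natural to look for decay in regions that grow sublinearly in time, which a wave of nonzero speed eventually leaves.

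Mu\~noz and Ponce \cite{MP1} obtained decay of this type for KdV-type equations, for solutions that stay bounded in $L^1$. They used a weighted version of $\int v\dd x$ and the sign of the quadratic nonlinearity. In their work on the Benjamin--Ono equation \cite{MP2} they divided this functional by a growing function of time. Mendez, Mu\~noz, Poblete and Pozo \cite{MMPP} added a second weight on a larger scale. For KdV this removed the $L^1$ assumption and gave decay along a sequence of times in $|x|\lesssim t^p$, $p<2/3$, and in certain moving regions. Linares and Mendez \cite{LM} carried the method over to \eqref{skdv} with $\alpha,\gamma<0$. Their first functional has the form
\begin{equation}\label{old}
\frac1{\eta(t)}\int_\R v(t,x)\,\varphi\Big(\frac{x}{\lambda_1(t)}\Big)\phi\Big(\frac{x}{\lambda_2(t)}\Big)\dd x,
\end{equation}
where $\eta,\lambda_1,\lambda_2$ are tuned so that the errors in its derivative are integrable in time. Weights of the same kind are used by Linares and Zhou \cite{LZ}, who study the case $\alpha,\gamma>0$, and by Cavalcante and De Nitti \cite{CD} for KdV on a graph.

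Our purpose is to prove the results of \cite{LM} without this apparatus. Write the second equation in \eqref{skdv} as
\begin{equation}\label{law1}
\partial_tv+\partial_xF+\partial_x^3v=0,\qquad F:=\tfrac12v^2-\gamma|u|^2 .
\end{equation}
Let $h(x)$ be the average of $F$ over a time interval of length $\tau$, smoothed in space at scale $R$. Then $\|h\|_1=O(1)$, while \eqref{law1} says that $\|h'\|_2=O(\tau^{-1}+R^{-3})$. An integrable function with a small derivative is uniformly small, since $\|h\|_\infty\lesssim\|h\|_1^{1/3}\|h'\|_2^{2/3}$. When $\gamma<0$ the flux $F$ controls $|u|^2+v^2$, and the decay follows, with the exponent $2/3$ supplied by this inequality.

\section{Main Results}

Throughout, $\alpha,\gamma<0$, $\beta\in\R$, and $(u,v)$ is the solution in Theorem A with arbitrary data in $H^1(\R)\times H^1(\R)$. We fix any $K>0$ and put
\[
\Omega_p(t)=\{x\in\R:|x|\le Kt^p\},\qquad \Gamma_{p,m}(t)=\{x\in\R:|x-t^m|\le Kt^p\}.
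\]
The three statements below contain Theorem 2.1, Corollary 2.2 and Theorem 2.3 of \cite{LM}, respectively (in the numbering of the arXiv version). We begin with the $L^2$ norm.

\begin{theorem}\label{main}
There is a constant $C=C(\alpha,\beta,\gamma,M)$ such that, for all $T\ge0$, $\tau,R>0$ and $y\in\R$,
\begin{equation}\label{avg}
\frac1\tau\int_T^{T+\tau}\!\!\int_{|x-y|\le R}\big(|u|^2+v^2\big)\dd x\dd t\le C\Big(\frac{R}{\tau^{2/3}}+\frac1R\Big).
\end{equation}
Consequently, for $0<p<\frac23$,
\begin{equation}\label{centered}
\liminf_{t\to\infty}\int_{\Omega_p(t)}\big(|u|^2+v^2\big)(t,x)\dd x=0.
\end{equation}
\end{theorem}

Since \eqref{avg} is uniform in $T$ and $y$, it also applies to regions with a moving center.

\begin{corollary}\label{cor}
For $0<p<\frac23$ and $0<m<1-\frac p2$,
\begin{equation}\label{moving}
\liminf_{t\to\infty}\int_{\Gamma_{p,m}(t)}\big(|u|^2+v^2\big)(t,x)\dd x=0.
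\end{equation}
\end{corollary}

The second theorem gives decay in the energy norm, whatever the sign of $\beta$.

\begin{theorem}\label{main2}
The statements \eqref{avg}, \eqref{centered} and \eqref{moving} remain true when $|u|^2+v^2$ is replaced by
\[
\mathcal E:=|u|^2+v^2+|\partial_xu|^2+(\partial_xv)^2+|u|^4 .
\]
\end{theorem}

\begin{remark}
The proof shows that the mean of $\int_{\Omega_p(t)}\mathcal E\dd x$ over $[T,2T]$ is $O(T^{-\delta})$ as $T\to\infty$, where $\delta=\min\{p,\frac23-p\}$. By Chebyshev's inequality, this integral exceeds a given $\epsilon>0$ only on a fraction $O(\epsilon^{-1}T^{-\delta})$ of $[T,2T]$. As in \cite{LM}, nothing is asserted about the $\limsup$.
\end{remark}

\begin{remark}
In \cite{LM}, the derivative of \eqref{old} is split into eleven terms, and the moving regions require the computation to be repeated with shifted weights. For the derivatives, a second functional produces thirteen more terms, and the cubic and quartic ones are absorbed by means of a partition of unity and localized $L^6$ estimates. Here all of these estimates are replaced by Lemma \ref{lem}, which is applied once for each theorem.
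\end{remark}

\begin{remark}
The structural facts that we use are known. The use of the sign of the flux comes from \cite{MP1}, and from \cite{LM} for this system. The ranges of $p$ and $m$ first appeared in \cite{MMPP}. The cancellation behind the local momentum law \eqref{law2} is the one used in \cite{LM}, and the KdV part of that law is Kato's identity \cite{K}. Time-averaged bounds shaped like \eqref{avg}, with the radius chosen afterwards, are familiar from Morawetz estimates for Schr\"odinger equations; see for instance \cite{DM}. Inequality \eqref{gn} is a classical case of the Gagliardo--Nirenberg inequality. Our contribution is to apply it to the averaged flux, and to reduce all three statements to the resulting bound.
\end{remark}

Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec3}, and Theorem \ref{main2} in Section \ref{sec4}.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_q$ for the norm of $L^q(\R)$ and $*$ for convolution in $x$. Equations hold in the sense of distributions on $(0,\infty)\times\R$. The symbol $\lesssim$ hides an absolute constant, while constants in $O(\cdot)$ may depend on $M$ and on the fixed parameters.

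\section{Proof of Theorem \ref{main}}\label{sec3}

\begin{lemma}\label{lem}
Let $a,b\in C([0,\infty);L^2(\R))$ and $f\in C([0,\infty);L^1(\R))$ be real-valued, with
\begin{equation}\label{law}
\partial_ta+\partial_xf+\partial_x^3b=0,\qquad f\ge0,
\end{equation}
and $\|a(t)\|_2+\|b(t)\|_2+\|f(t)\|_1\le A$ for all $t\ge0$. Then, for all $T\ge0$, $\tau,R>0$ and $y\in\R$,
\begin{equation}\label{est}
\frac1\tau\int_T^{T+\tau}\!\!\int_{|x-y|\le R}f\dd x\dd t\lesssim A\Big(\frac{R}{\tau^{2/3}}+\frac1R\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\rho\in C_c^\infty(\R)$ with $\rho\ge0$ and $\rho=1$ on $[-1,1]$. Put $\rho_R(x)=R^{-1}\rho(x/R)$ and
\[
h:=\rho_R*\Big(\frac1\tau\int_T^{T+\tau}f(t)\dd t\Big).
\]
This function is smooth and nonnegative, tends to zero at infinity, and satisfies $\|h\|_1\lesssim A$. The left side of \eqref{est} is at most $R\,h(y)$.

Convolving \eqref{law} with $\rho_R$ and averaging over $[T,T+\tau]$, we get
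\[
h'=\frac1\tau\,\rho_R*\big(a(T)-a(T+\tau)\big)-\frac1\tau\int_T^{T+\tau}\rho_R'''*b(t)\dd t .
\]
Since $\|\rho_R\|_1\lesssim1$ and $\|\rho_R'''\|_1\lesssim R^{-3}$, Young's inequality gives $\|h'\|_2\lesssim A(\tau^{-1}+R^{-3})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{gn}
h(y)^{3/2}=\frac32\int_{-\infty}^yh^{1/2}h'\dd x\le\frac32\,\|h\|_1^{1/2}\|h'\|_2 .
\end{equation}
Hence $h(y)\lesssim A(\tau^{-2/3}+R^{-2})$, and multiplying by $R$ gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Because $\gamma<0$,
\begin{equation}\label{coercive}
F\ge\min\{\tfrac12,|\gamma|\}\,\big(|u|^2+v^2\big).
\end{equation}
By \eqref{bound} and \eqref{law1}, Lemma \ref{lem} applies with $a=b=v$ and $f=F$. This proves \eqref{avg}.

Now take $y=0$, $\tau=T$ and $R=K(2T)^p$, so that $\Omega_p(t)\subset[-R,R]$ for $T\le t\le2T$. Then
\[
\frac1T\int_T^{2T}\!\!\int_{\Omega_p(t)}\big(|u|^2+v^2\big)\dd x\dd t=O\big(T^{p-2/3}+T^{-p}\big),
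\]
which tends to zero as $T\to\infty$. The infimum of a function over $[T,2T]$ is at most its mean, so \eqref{centered} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use \eqref{avg} on a shorter time interval, during which the center moves little. The conditions on $p$ and $m$ allow us to choose $\sigma$ with
\[
\tfrac32p<\sigma<\min\{1,\,3(1-m)\}.
\]
For $T\ge1$ take $\tau=T^\sigma$, $y=T^m$ and $R=K(2T)^p+T^{\sigma+m-1}$. If $T\le t\le T+\tau$, then $t\le2T$ and, since $0<m<1$, also $0\le t^m-T^m\le\tau T^{m-1}$. Thus $\Gamma_{p,m}(t)\subset[y-R,y+R]$, and
\[
\frac1\tau\int_T^{T+\tau}\!\!\int_{\Gamma_{p,m}(t)}\big(|u|^2+v^2\big)\dd x\dd t
=O\big(T^{p-2\sigma/3}+T^{\sigma/3+m-1}+T^{-p}\big).
\]
All three exponents are negative, which proves \eqref{moving}.
\end{proof}

\begin{remark}
The hypotheses of Lemma \ref{lem} alone do not give decay for $p=\frac23$. Let $\xi=x(1+t)^{-2/3}$ and $W=(1+t)^{1/3}e^{-\xi^2}$. The functions
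\[
a=-\partial_xW,\qquad b=0,\qquad f=\partial_tW=\tfrac13(1+t)^{-2/3}(1+4\xi^2)e^{-\xi^2}
\]
satisfy those hypotheses, and $\int_{|\xi|\le1}f\dd x$ is a positive constant.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{sec4}

We write the conservation of $I_3$ in local form and add a large multiple of \eqref{law1}. The result is a law of the form \eqref{law} whose flux controls $\mathcal E$.

\begin{proof}
Put $N=(\alpha v+\beta|u|^2)u$, so that the system reads
\begin{equation}\label{linear}
\partial_tu=i\partial_x^2u-iN,\qquad \partial_tv=-\partial_x^3v-\partial_xF .
\end{equation}
For smooth functions $u,v,N,F$ related only by \eqref{linear}, the product rule and the formula $2\Rea(\overline w\,\partial_x^3w)=\partial_x^3(|w|^2)-3\partial_x(|\partial_xw|^2)$ give
\begin{align}
\partial_t\Ima(\overline u\,\partial_xu)+2\partial_x(|\partial_xu|^2)-\tfrac12\partial_x^3(|u|^2)&=\Rea\big(\overline N\,\partial_xu-\overline u\,\partial_xN\big),\label{id1}\\
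-\partial_t(v^2)+3\partial_x\big((\partial_xv)^2\big)-\partial_x^3(v^2)&=2v\,\partial_xF.\label{id2}
\end{align}

These identities also hold for our solution. Indeed, $u,v,N,F\in C([0,\infty);H^1)$ because $H^1(\R)$ is an algebra. Their mollifications in $x$ still satisfy the linear relations \eqref{linear}. In particular, the mollified $u$ and $v$ are $C^1$ in time with values in every $H^k$, so the computation is valid for the mollified functions. As the mollification is removed, all four functions converge in $H^1$, locally uniformly in time. Each term of \eqref{id1} and \eqref{id2} is a product of two factors carrying at most one $x$-derivative each, or a derivative of such a product. Hence each term converges in the sense of distributions.

By the definitions of $N$ and $F$, the right sides of \eqref{id1} and \eqref{id2} equal
\[
-\alpha|u|^2\partial_xv-\tfrac\beta2\partial_x(|u|^4)
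\qquad\text{and}\qquad
2\gamma|u|^2\partial_xv+\partial_x\big(\tfrac23v^3-2\gamma v|u|^2\big),
\]
respectively. Multiply \eqref{id1} by $\mu:=2\gamma/\alpha>0$ and add \eqref{id2}. The terms $|u|^2\partial_xv$ cancel, leaving
\begin{equation}\label{law2}
\begin{split}
\partial_t\big(\mu\Ima(\overline u\,\partial_xu)-v^2\big)&+\partial_x\big(2\mu|\partial_xu|^2+3(\partial_xv)^2+r\big)\\
&-\partial_x^3\big(\tfrac\mu2|u|^2+v^2\big)=0,
\end{split}
\end{equation}
where $r=\frac{\mu\beta}2|u|^4-\frac23v^3+2\gamma v|u|^2$.

By \eqref{bound} and the inequality $\|w\|_\infty\le\|w\|_{H^1}$, we have $|u|,|v|\le M$ everywhere. In view of \eqref{coercive}, there is therefore a constant $\Lambda=\Lambda(\alpha,\beta,\gamma,M)$ such that
\[
|r|+|u|^2+v^2+|u|^4\le\Lambda F .
\]
Adding $\Lambda$ times \eqref{law1} to \eqref{law2}, we obtain \eqref{law} with
\begin{gather*}
a=\mu\Ima(\overline u\,\partial_xu)-v^2+\Lambda v,\qquad b=\Lambda v-\tfrac\mu2|u|^2-v^2,\\
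f=2\mu|\partial_xu|^2+3(\partial_xv)^2+r+\Lambda F\ \ge\ \min\{1,2\mu\}\,\mathcal E .
\end{gather*}
Since $u$ and $v$ are bounded and continuous in time with values in $H^1\subset L^\infty$, so are $a,b$ with values in $L^2$ and $f$ with values in $L^1$. Lemma \ref{lem} now gives \eqref{avg} for $\mathcal E$. In Section \ref{sec3}, \eqref{centered} and \eqref{moving} were deduced from \eqref{avg} using only that the integrand is nonnegative, so they hold for $\mathcal E$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} J.~Albert and J.~Angulo Pava, \emph{Existence and stability of ground-state solutions of a Schr\"odinger--KdV system}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{133} (2003), 987--1029.

\bibitem{BOP} D.~Bekiranov, T.~Ogawa and G.~Ponce, \emph{Weak solvability and well-posedness of a coupled Schr\"odinger--Korteweg de Vries equation for capillary-gravity wave interactions}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2907--2919.

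\bibitem{CD} M.~Cavalcante and N.~De Nitti, \emph{Dynamics of solutions to the Korteweg--de Vries equation on a $\mathcal Y$-junction}, arXiv:2611.01856.

\bibitem{CL} A.~J.~Corcho and F.~Linares, \emph{Well-posedness for the Schr\"odinger--Korteweg--de Vries system}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4089--4106.

\bibitem{CLS} S.~Correia, F.~Linares and J.~Drumond Silva, \emph{Sharp local well-posedness for the Schr\"odinger--Korteweg--de Vries system}, arXiv:2408.10028.

\bibitem{DFO} J.-P.~Dias, M.~Figueira and F.~Oliveira, \emph{Existence of bound states for the coupled Schr\"odinger--KdV system with cubic nonlinearity}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 1079--1082.

\bibitem{DM} B.~Dodson and J.~Murphy, \emph{A new proof of scattering below the ground state for the 3D radial focusing cubic NLS}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4859--4867.

\bibitem{K} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

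\bibitem{KSK} T.~Kawahara, N.~Sugimoto and T.~Kakutani, \emph{Nonlinear interaction between short and long capillary-gravity waves}, J. Phys. Soc. Japan \textbf{39} (1975), 1379--1386.

\bibitem{LM} F.~Linares and A.~J.~Mendez, \emph{On long time behavior of solutions of the Schr\"odinger--Korteweg--de Vries system}, SIAM J. Math. Anal. \textbf{53} (2021), 3838--3855; arXiv:2010.14614.

\bibitem{LZ} F.~Linares and D.~Zhou, \emph{On long time behavior of solutions of the Schr\"odinger--KdV system with and without resonant interactions}, arXiv:2503.17775.

\bibitem{MMPP} A.~J.~Mendez, C.~Mu\~noz, F.~Poblete and J.~C.~Pozo, \emph{On local energy decay for large solutions of the Zakharov--Kuznetsov equation}, Comm. Partial Differential Equations \textbf{46} (2021), 1440--1487; arXiv:2007.04918.

\bibitem{MP1} C.~Mu\~noz and G.~Ponce, \emph{Breathers and the dynamics of solutions in KdV type equations}, Comm. Math. Phys. \textbf{367} (2019), 581--598.

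\bibitem{MP2} C.~Mu\~noz and G.~Ponce, \emph{On the asymptotic behavior of solutions to the Benjamin--Ono equation}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5303--5312.

\bibitem{NHMI} K.~Nishikawa, H.~Hojo, K.~Mima and H.~Ikezi, \emph{Coupled nonlinear electron-plasma and ion-acoustic waves}, Phys. Rev. Lett. \textbf{33} (1974), 148--151.

\bibitem{T} M.~Tsutsumi, \emph{Well-posedness of the Cauchy problem for a coupled Schr\"odinger--KdV equation}, GAKUTO Internat. Ser. Math. Sci. Appl. \textbf{2} (1993), 513--528.

\end{thebibliography}

\end{document}
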